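\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf Short-Wavelength Instability of Extended Decoupled Stars in
$f(\R,\T,\R_{\gamma\chi}\T^{\gamma\chi})$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the dynamical stability of static spherical
stars in the model $\R+\varrho\R_{\gamma\chi}\T^{\gamma\chi}$, where
gravitationally decoupled solutions have been reported to be stable on
the basis of sound speeds and the adiabatic index. We prove that, for
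either sign of $\varrho$, the linearized field equations are ill-posed
on every such star whose coupled fluid has squared sound speed below
$1/5$ at the surface, under a mild bound on the surface curvature.
Nearly tangential waves grow at a rate proportional to their wave
number. The result does not depend on the seed, the closing constraints
or the decoupling parameter, and it allows a wide class of dynamics for
the additional source. We realize the extended Krori-Barua metric as an
exact solution which satisfies all the usual viability and stability
criteria and is nevertheless ill-posed. We also prove that, for every
$\varrho\neq0$, an isotropic star with a polytropic outer layer does not
exist if its exponent exceeds $4/3$, and is ill-posed otherwise.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe has motivated many extensions
of General Relativity (GR), and compact stars test them in the strong
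field regime. One line of research couples matter directly to
curvature. Bertolami \emph{et al.} \cite{BBHL} multiplied the matter
Lagrangian by a function of the Ricci scalar $\R$, and Harko \emph{et
al.} \cite{HLNO} let the action depend on the trace $\T$ of the
energy-momentum tensor. Haghani \emph{et al.} \cite{Hag} and Odintsov
and S\'{a}ez-G\'{o}mez \cite{OS} added the invariant
$\Q=\R_{\gamma\chi}\T^{\gamma\chi}$. The simplest model of this kind is
$f=\R+\varrho\Q$.

Gravitational decoupling is widely used to build stars in such theories.
Ovalle \cite{Ov1} introduced it as a deformation of the radial metric
potential, and later deformed both potentials \cite{Ov2}, which is
called extended gravitational decoupling (EGD). Sharif and Naseer
\cite{SN} applied EGD to the Krori-Barua metric \cite{KB} in the model
$\R+\varrho\Q$. Their plots of the energy conditions, sound speeds and
adiabatic index led them to conclude that the solution with a
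pressure-like constraint (Solution-I) is viable and stable. The same
authors reached similar conclusions for minimally deformed \cite{NS1}
and charged \cite{NS2} configurations. These criteria \cite{AHN,HH} come
from GR, where the field equations contain no derivatives of the matter
variables.

The stability of the theory has also been examined more directly.
Haghani \emph{et al.} \cite{Hag} derived a Dolgov-Kawasaki condition
from the trace equation, which the linear model satisfies. Odintsov and
S\'{a}ez-G\'{o}mez \cite{OS} used the trace equation to discuss matter
instability. Ayuso \emph{et al.} \cite{Ay} found Ostrogradski
instabilities for vector fields, but also healthy scalar field models,
and pointed out that the Ricci coupling can spoil the kinetic term of
matter. Yousaf \emph{et al.} \cite{Yo} obtained ranges of the adiabatic
index from spherically symmetric perturbations. To our knowledge, the
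non-radial characteristics of the coupled metric and fluid equations
have not been determined on a star.

This paper determines them and shows that the stability found in
\cite{SN} does not survive a dynamical analysis (Theorem \ref{main}).
The proof adapts the oscillatory solutions of Lax \cite{Lax} (see also
\cite{Miz}) to a system with gauge freedom. Papallo and Reall \cite{PR}
used characteristic analysis for a similar purpose in Lovelock and
Horndeski theories. We also obtain an obstruction to isotropic seeds
(Theorem \ref{seed}). Its closest precedents are the surface
singularities found by Barausse \emph{et al.} \cite{BSM} in Palatini
$f(\R)$ gravity and by Pani and Sotiriou \cite{PS} in Eddington-inspired
gravity, which occur for polytropic exponents above $3/2$. Here the
obstruction starts at $4/3$.

The field equations are given in section 2. Section 3 treats the
decoupling, the junction conditions and the isotropic seeds. In section
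4, we construct an exact anisotropic solution and prove the instability.
Section 5 collects the conclusions.

\section{The $f(\R,\T,\R_{\gamma\chi}\T^{\gamma\chi})$ Gravity}

We consider the action
\begin{equation}\label{act}
S=\int\left[\frac{\R+\varrho\Q}{16\pi}+\mathcal{L}_m
+\xi\mathcal{L}_\Delta\right]\sqrt{-g}\,d^4x,\qquad\varrho\neq0,
\end{equation}
where $\mathcal{L}_\Delta$ describes an additional source
$\Delta_{\gamma\chi}$ and $\xi$ is the decoupling parameter. The matter
entering $\Q$ is a barotropic perfect fluid,
\begin{equation}\nonumber
\T_{\gamma\chi}=(\mu+\Pp)\V_\gamma\V_\chi+\Pp g_{\gamma\chi},
\end{equation}
and we write
\begin{equation}\nonumber
w=\mu+\Pp,\qquad y=\mu-\Pp,\qquad s=\frac{d\Pp}{d\mu},\qquad
U=\R_{\gamma\chi}\V^\gamma\V^\chi .
\end{equation}
As in \cite{SN}, we take $\mathcal{L}_m=-\mu$ and drop its second
derivative with respect to the metric. The field equations \cite{Hag}
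are then $\E_{\gamma\chi}=0$, where
\begin{align}\nonumber
\E_{\gamma\chi}&=(1+\varrho\mu)\G_{\gamma\chi}
+\varrho\left[\D_{\gamma\chi}+2\R_{\alpha(\gamma}\T^\alpha_{\chi)}
-\tfrac12\R\T_{\gamma\chi}-\tfrac12\Q g_{\gamma\chi}\right]\\\label{fe}
&\quad-8\pi(\T_{\gamma\chi}+\xi\Delta_{\gamma\chi}),\\\label{Dop}
\D_{\gamma\chi}&=\tfrac12\Box\T_{\gamma\chi}
+\tfrac12g_{\gamma\chi}\nabla_\alpha\nabla_\beta\T^{\alpha\beta}
-\nabla_\alpha\nabla_{(\gamma}\T^\alpha_{\chi)} .
\end{align}
This normalization follows from the action and is the one used in
\cite{Hag,NS1}. In \cite{SN}, the correction terms carry an extra factor
$8\pi$, and $\Delta_{\gamma\chi}$ stands for our tensor divided by
$1+\varrho\mu$. The divergence of \eqref{fe} is identically (Appendix
\textbf{A})
\begin{align}\nonumber
\nabla^\gamma\E_{\gamma\chi}&=\varrho\left[\G^{\alpha\beta}\nabla_\alpha
\T_{\beta\chi}-\tfrac12\R^{\alpha\beta}\nabla_\chi\T_{\alpha\beta}
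+\G_{\gamma\chi}\nabla^\gamma\mu\right]\\\label{div}
&\quad-8\pi\nabla^\gamma(\T_{\gamma\chi}+\xi\Delta_{\gamma\chi}),
\end{align}
and its vanishing gives the equations of motion of the fluid.

The static interior has the line element
\begin{equation}\label{met}
ds^2=-e^\psi dt^2+e^\phi dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\end{equation}
Throughout the paper, a prime means $d/d\ell=e^{-\phi/2}d/dr$, where
$\ell$ is the proper radial distance, and we put $a=\psi'/2$ and
$b=r'/r$. Numerical indices refer to the orthonormal frame with $0$
along $\V$, $1$ radial and $2,3$ tangential. Thus
\begin{equation}\label{UR}
U=\tfrac12(\G_{00}+\G_{11}+2\G_{22}),\qquad\R=2(\G_{00}-U).
\end{equation}
The field equations reduce to
\begin{align}\label{e0}
&(1+\varrho\Pp)\G_{00}+\frac{\varrho}{2}\left(y''+2by'\right)
=8\pi(\mu+\xi\Delta_{00}),\\\label{e1}
&F\G_{11}+\varrho\left(2b\Pp'-\frac{ay'}{2}\right)
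=8\pi(\Pp+\xi\Delta_{11}),\\\label{e2}
&F\G_{22}+\varrho\left(\Pp''+(b+2a)\Pp'+\frac{ay'}{2}\right)
=8\pi(\Pp+\xi\Delta_{22}),
\end{align}
with $F=1+\varrho(\mu+2\Pp)$. We derive these in Appendix \textbf{A},
because the components listed in \cite{SN} contain terms proportional to
$\varrho\Pp/r^2$ which fail to vanish for a uniform fluid in flat space.
The radial component of \eqref{div} is the equilibrium condition
\begin{equation}\label{tov}
(8\pi+\varrho\G_{00})(\Pp'+wa)
+\varrho\left(\tfrac12y'U-w'\G_{11}\right)
=-8\pi\xi\,(\nabla^\gamma\Delta_{\gamma\chi})_1 .
\end{equation}

\section{Extended Gravitational Decoupling}

The EGD scheme starts from seed potentials $(\omega,\rho)$ and sets
\begin{equation}\nonumber
\psi=\omega+\xi\mathfrak{l},\qquad e^{-\phi}=e^{-\rho}+\xi\mathfrak{n}.
\end{equation}
The seed is required to solve \eqref{e0}-\eqref{e2} with $\xi=0$, and
two constraints on $\Delta_{\gamma\chi}$ then fix $\mathfrak{l}$ and
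$\mathfrak{n}$. Whatever the seed and constraints are, the final
configuration has to solve \eqref{e0}-\eqref{e2}. We therefore work with
all solutions of this system at once.

By a \emph{decoupled star} we mean a solution with the following
properties. It is smooth for $r<H$, where $\mu>0$, and
$\Delta_{\gamma\chi}$ is bounded. The equation of state is smooth for
$\mu>0$, with $\Pp(0)=0$ and $0\le s<1$, and $s\to s_0<1$ as $\mu\to0$.
At $r=H$, it joins a Schwarzschild vacuum of mass $M>0$, with continuous
first and second fundamental forms and bounded curvature. Thus $\psi$
and $r$ are $C^{1,1}$ functions of $\ell$, i.e., their first derivatives
are Lipschitz. The field equations hold across the surface
$\ell=\ell_H$ in the sense of distributions. The star is called
\emph{isotropic} if $\xi=0$.

\begin{lemma}\label{junc}
In a decoupled star, $\mu$ and $\Pp$ are $C^{1,1}$ across the surface.
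Hence $\mu,\Pp,\mu'$ and $\Pp'$ vanish there.
\end{lemma}
\begin{proof}
Equation \eqref{e0} shows that $(r^2y')'$ is bounded, so $y\in C^{1,1}$.
Equation \eqref{e2} then shows that $(re^{\psi}\Pp')'$ is bounded, so
$\Pp\in C^{1,1}$. Both functions are zero outside the star.
\end{proof}

These conditions severely restrict the seeds.

\begin{theorem}\label{seed}
Let a decoupled star be isotropic or, more generally, let
$\Delta_{\gamma\chi}$ be conserved and $O(\mu)$ near the surface. Then
there is $c>0$ such that $\Pp(\mu)\ge c\mu^{4/3}$ for all small $\mu$.
In particular, no such star has $\Pp\sim K\mu^{\Gamma}$ with
$\Gamma>4/3$ in its outer layer.
\end{theorem}
\begin{proof}
We work near the surface, where $a$ is bounded below by a positive
constant and $a',y'',\Pp''$ are bounded. Up to errors $O(\mu+|\mu'|)$,
equations \eqref{UR}-\eqref{e2} give
\begin{equation}\label{surf}
\G_{00}=-\frac{\varrho}{2}y'',\quad\G_{11}=0,\quad
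\G_{22}=-\varrho\Pp'',\quad U=-\frac{\varrho}{4}(y''+4\Pp'').
\end{equation}
We insert these in \eqref{tov}, whose right side is zero. Since
$y'(y'+8\Pp')=(1-s)(1+7s)\mu'^2$ and $way''=(way')'+O(\mu^2+\mu'^2)$, we
obtain
\begin{equation}\nonumber
\left[8\pi\Pp-\frac{\varrho^2}{16}(1-s)(1+7s)\mu'^2
-\frac{\varrho^2}{2}way'\right]'+8\pi wa=O(\mu^2+\mu'^2).
\end{equation}
The bracket vanishes at $\ell_H$ by Lemma \ref{junc}. We integrate from
$\ell$ to $\ell_H$, estimate $|way'|\le\epsilon\mu'^2+C_\epsilon\mu^2$,
and absorb $\int\mu^2$ in $\int\mu$. This yields
\begin{equation}\label{ineq}
\mu'^2+\int_\ell^{\ell_H}\mu\,d\ell\le C(\Pp+\mu^2)
+C\int_\ell^{\ell_H}\mu'^2d\ell .
\end{equation}

Given a small $\mu_*>0$, let $\ell_*$ be the outermost point where
$\mu=\mu_*$. Then $\mu\le\mu_*$ on $[\ell_*,\ell_H]$, and
$\ell_*\to\ell_H$ as $\mu_*\to0$. Let $S$ be the maximum of $\mu'^2$ on
this interval and put $\Pi=\Pp(\mu_*)+\mu_*^2$. Inequality \eqref{ineq}
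gives $S\le C\Pi+C(\ell_H-\ell_*)S$. For small $\mu_*$, it follows that
$S\le2C\Pi$ and $\int_{\ell_*}^{\ell_H}\mu\,d\ell\le2C\Pi$. On the other
hand, $\mu(\ell)\ge\mu_*-\sqrt{S}(\ell-\ell_*)$, so this integral is at
least $\mu_*^2/(2\sqrt{S})$. Therefore $\mu_*^2\le2(2C\Pi)^{3/2}$, i.e.,
$\Pi$ is bounded below by a positive multiple of $\mu_*^{4/3}$. The
claim follows because $\mu_*^2=o(\mu_*^{4/3})$.
\end{proof}

The theorem excludes, for example, a non-relativistic degenerate
envelope ($\Gamma=5/3$), however small $|\varrho|$ is.

\section{Anisotropic Solutions}

We first show that exact anisotropic stars exist and can satisfy all the
criteria used in \cite{SN}. We then turn to their dynamics.

\subsection{An Exact Solution}

The effective variables are $\hat\mu=\mu+\xi\Delta_{00}$,
$\hat\Pp_r=\Pp+\xi\Delta_{11}$ and $\hat\Pp_\bot=\Pp+\xi\Delta_{22}$.
With $v_r^2=d\hat\Pp_r/d\hat\mu$ and $v_\bot^2=d\hat\Pp_\bot/d\hat\mu$,
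the usual criteria are the null, weak, strong and dominant energy
conditions together with
\begin{equation}\label{crit}
0<v_r^2,v_\bot^2<1,\qquad|v_\bot^2-v_r^2|<1,\qquad
\hat\Upsilon=\frac{\hat\mu+\hat\Pp_r}{\hat\Pp_r}v_r^2>\frac43 .
\end{equation}

We take the Krori-Barua potentials $\omega=Xr^2+Y$, $\rho=Zr^2$ with
$XH^2=1/3$ and $ZH^2=\ln(5/3)$, which correspond to the compactness
$1/5$ used in \cite{SN}. With $z=Zr^2$ and $\kappa=X/Z\in(0.65,0.66)$,
their Einstein tensor is
\begin{align}\nonumber
\G^{\rm KB}_{00}&=Z\left[2e^{-z}+\frac{1-e^{-z}}{z}\right],\qquad
\G^{\rm KB}_{11}=Z\left[2\kappa e^{-z}-\frac{1-e^{-z}}{z}\right],\\
\nonumber
\G^{\rm KB}_{22}&=Ze^{-z}\left[2\kappa-1-\kappa(1-\kappa)z\right].
\end{align}
The metric of Solution-I in \cite{SN} is the regular solution of
\begin{equation}\label{sol1}
\G_{00}=\G_{00}^{\rm KB}+\xi\G_{11}^{\rm KB},\qquad
\G_{11}=(1-\xi)\G_{11}^{\rm KB}.
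\end{equation}
These equations determine $\phi$ and then $\psi$ by quadrature, and both
are smooth in $(r^2,\xi)$ for small $\xi$. As $\G_{11}(H)=0$, the metric
joins the Schwarzschild exterior after a constant is added to $\psi$.

In \cite{SN}, the matter variables are given in terms of the correction
terms, which themselves contain derivatives of $\mu$ and $\Pp$. To
obtain an actual solution, we choose a fluid compatible with Lemma
\ref{junc},
\begin{equation}\label{fluid}
\mu=\mu_0\left(1-\frac{r^2}{H^2}\right)^4,\qquad
\Pp=\frac{\mu^2}{10\mu_0},\qquad\mu_0>0,
\end{equation}
and read off $\xi\Delta_{\gamma\chi}$ from \eqref{e0}-\eqref{e2}. The
constraints of \cite{SN} thus enter through the metric \eqref{sol1}.
They are not imposed on $\Delta_{\gamma\chi}$ itself, and
$\xi\Delta_{\gamma\chi}$ need not be small.

\begin{proposition}\label{exact}
If $\xi\neq0$ and $\varrho\mu_0$ are sufficiently small in magnitude,
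then \eqref{sol1} and \eqref{fluid} define a decoupled star with $s_0=0$
which satisfies all the energy conditions and \eqref{crit}.
\end{proposition}
\begin{proof}
The field equations and junction conditions hold by construction. Let
$j(z)=(e^z-1-z)/z^2$, which lies in $[0.5,0.6]$ inside the star. The
$z$-derivatives of $\G^{\rm KB}_{00},\G^{\rm KB}_{11},\G^{\rm KB}_{22}$
are $-Ze^{-z}$ times the positive quantities
\begin{equation}\nonumber
2+j,\qquad2\kappa-j,\qquad2\kappa-1+\kappa(1-\kappa)(1-z),
\end{equation}
respectively. For the Krori-Barua tensor, we therefore have
$1/4<v_r^2<1/3$ and $1/9<v_\bot^2<1/4$. The values at the endpoints give
\begin{equation}\nonumber
\G^{\rm KB}_{00}>1.9Z,\qquad0\le\G^{\rm KB}_{11}<0.32Z,\qquad
0<\G^{\rm KB}_{22}<0.32Z.
\end{equation}
By \eqref{e0}-\eqref{e2}, $8\pi(\hat\mu,\hat\Pp_r,\hat\Pp_\bot)$ differs
from these three functions by $O(|\xi|+|\varrho|\mu_0)$ in the $C^1$
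norm with respect to $r^2$. The strict inequalities thus persist.
Moreover, $\hat\Pp_r$ decreases and vanishes exactly at $H$, so it is
positive inside. Both pressures lie between $0$ and $\hat\mu/5$, which
gives the energy conditions and $\hat\Upsilon>6/4$.
\end{proof}

The same proof applies if the effective variables are divided by
$1+\varrho\mu$, as in \cite{SN}.

\subsection{Linear Perturbations}

We now perturb an arbitrary decoupled star without assuming any
symmetry. Let $h_{\gamma\chi}=\delta g_{\gamma\chi}$, let $v_i$ be the
spatial part of $\delta\V^\gamma$, and put $\delta\Pp=s\,\delta\mu$. The
decoupling scheme does not specify the dynamics of
$\Delta_{\gamma\chi}$, so we allow any law of the following type.

\medskip\noindent
{\bf (H)} The tensor $\delta\Delta_{\gamma\chi}$ is a linear function of
$h,\delta\mu,v$ and finitely many further variables $\Psi$. These obey
\begin{equation}\label{Psi}
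\partial_t\Psi+A^i\partial_i\Psi+A^0\Psi=\mathcal{J},
\end{equation}
where $\mathcal{J}$ is linear in $h,\delta\mu,v$ and their first
derivatives. All coefficients are smooth and static, and $A^ik_i$ has
real eigenvalues for real $k$. The linearization of
$\V^\chi\nabla^\gamma\Delta_{\gamma\chi}=0$ is a linear combination of
the equations \eqref{Psi}.

\medskip\noindent
The last condition forbids heat exchange in the rest frame of the fluid,
but permits any exchange of momentum. For example, {\bf (H)} holds with
$A^i=0$ for a comoving anisotropic medium whose density obeys its energy
balance, whose principal axes are carried by the flow, and whose
pressures change in proportion to its density with arbitrary sound
speeds. Such a law is available for every background
$\Delta_{\gamma\chi}$. For $\xi=0$, no hypothesis is needed.

We define
\begin{equation}\nonumber
m=\varrho\,\delta\mu,\qquad q_i=\varrho wv_i,\qquad
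\mathcal{H}_{\gamma\chi}=h_{\gamma\chi}-\tfrac12g_{\gamma\chi}h^\alpha_\alpha
-\varrho\,\delta\T_{\gamma\chi},\qquad
C_\chi=\nabla^\gamma\mathcal{H}_{\gamma\chi}.
\end{equation}
The \emph{reduced system} for $(h,m,q,\Psi)$ consists of the ten
equations
\begin{equation}\label{red}
\delta\E_{\gamma\chi}-\nabla_{(\gamma}C_{\chi)}
+\tfrac12g_{\gamma\chi}\nabla^\alpha C_\alpha=0,
\end{equation}
the four linearized fluid equations from \eqref{div}, and \eqref{Psi}.
The divergence of \eqref{red} shows that its solutions satisfy
\begin{equation}\label{sub}
\Box C_\chi+\R_\chi^{\ \gamma}C_\gamma=0 .
\end{equation}
We compute the principal part at a point where $\mu'\neq0$, using the
orthonormal frame and writing $\partial_0$ for the proper time
derivative.

\emph{Field equations.} Up to terms of the form $\varrho\T h$, we have
$\varrho\,\delta\T_{00}=m$, $\varrho\,\delta\T_{0i}=-q_i$ and
$\varrho\,\delta\T_{ij}=sm\delta_{ij}$. Comparing \eqref{Dop} with the
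linearized Einstein tensor, we find that the second order part of
\eqref{red} is
\begin{equation}\label{p1}
-\tfrac12\Box\mathcal{H}_{\gamma\chi}
+\varrho\mu\,O(\partial^2h)+\varrho\Pp\,O(\partial^2h),
\end{equation}
where $O(\partial^2h)$ denotes linear combinations of second derivatives
of $h$ with numerical coefficients.

\emph{Momentum equations.} The second order terms in the spatial
components of \eqref{div} come only from varying the curvature. On the
background, with $\mathcal{W}$ the unit radial vector,
\begin{equation}\nonumber
\nabla_\alpha\T_{\beta\chi}=\mathcal{W}_\alpha(\Pp'g_{\beta\chi}
+w'\V_\beta\V_\chi)-2wa\V_\alpha\mathcal{W}_{(\beta}\V_{\chi)} .
\end{equation}
We use $\delta\R=2(\delta\G_{00}-\delta U)$, divide by $\varrho\mu'$ and
put $\eta=wa/\mu'$. The principal part becomes
\begin{equation}\label{p2}
(1+s)\,\delta\G_{1j}-\delta_{1j}\left[(s+\eta)\,\delta\G_{00}
+\tfrac12(1-s)\,\delta U\right].
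\end{equation}
The usual Euler terms and the force exerted by $\Delta_{\gamma\chi}$ are
of first order, so they do not appear.

\emph{Energy equation.} Let $\Theta_{\alpha\beta}$ be the expansion
tensor of $\V$, let $\Theta$ be its trace, and let a dot mean
$\V^\alpha\nabla_\alpha$. Contracting \eqref{div} with $\V^\chi$
(Appendix \textbf{A}) and using {\bf (H)}, we obtain
\begin{equation}\label{en}
8\pi(\dot\mu+w\Theta)=\varrho\left(w\G^{\alpha\beta}\Theta_{\alpha\beta}
+\G_{00}\dot\Pp+\tfrac12U\dot y\right).
\end{equation}
Since $\dot\mu$ and $\Theta_{\alpha\beta}$ vanish on the background, the
curvature is not varied here. The linearized equation is of first order.
After multiplication by $\varrho/N$, its principal part is
\begin{equation}\label{p3}
\partial_0m+\sum_{i=1}^3\vartheta_i\left(\partial_iq_i
+\tfrac12\varrho w\,\partial_0h_{ii}\right),
\end{equation}
where
\begin{equation}\nonumber
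\vartheta_i=\frac{8\pi-\varrho\G_{ii}}{N},\qquad
N=8\pi-\varrho\left[s\G_{00}+\tfrac12(1-s)U\right],
\end{equation}
and $\vartheta_3=\vartheta_2$. Let
$\mathfrak{g}=\max(|\G_{00}|,|\G_{11}|,|\G_{22}|)$. Equation \eqref{UR}
gives $|U|\le2\mathfrak{g}$, hence $|N-8\pi|\le|\varrho|\mathfrak{g}$.
Consequently
\begin{equation}\label{theta}
|\varrho|\mathfrak{g}\le4\pi\quad\Longrightarrow\quad
\tfrac13\le\vartheta_1,\vartheta_2\le3 .
\end{equation}

The variables $\Psi$ do not occur in \eqref{p1}, \eqref{p2} or
\eqref{p3}. For a wave $e^{\sigma x^0+ik\cdot x}$ with real $k$ and
${\rm Re}\,\sigma>0$, the principal symbol is therefore block
triangular, and its $\Psi$ block is invertible by {\bf (H)}. The
remaining $14\times14$ block depends polynomially on $\sigma$, $k$ and
the six numbers
\begin{equation}\label{par}
(\varrho\mu,\ \varrho\Pp,\ s,\ \eta,\ \vartheta_1,\ \vartheta_2).
\end{equation}

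We evaluate this block at $\varrho\mu=\varrho\Pp=0$. The rows \eqref{p1}
then read $\frac12(\sigma^2+|k|^2)\mathcal{H}_{\gamma\chi}$. They
contribute a non-zero factor to the determinant, and we may set
$\mathcal{H}_{\gamma\chi}=0$ in the other rows. This means
\begin{equation}\nonumber
h_{00}=\tfrac12(1+3s)m,\qquad h_{0i}=-q_i,\qquad
h_{ij}=\tfrac12(1-s)m\,\delta_{ij}.
\end{equation}
In terms of $f_i=\partial_0q_i+s\partial_im$, the linearized curvature
of this metric is
\begin{align}\nonumber
\delta\G_{00}&=-\tfrac12(1-s)\nabla^2m,\\\nonumber
\delta\G_{ij}&=\partial_{(i}f_{j)}-\delta_{ij}\left[\partial_lf_l
+\tfrac12(1-s)\partial_0^2m\right],\\\nonumber
\delta U&=-\tfrac14(1-s)\left(\nabla^2m+3\partial_0^2m\right)
-\partial_lf_l .
\end{align}
We take $k=(k_1,k_2,0)$ with $k_1\neq0$. The row $j=3$ of \eqref{p2}
gives $k_1f_3=0$. The rows $j=1,2$ and the time derivative of \eqref{p3}
give, after multiplication by non-zero constants,
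\begin{equation}\label{mat}
\begin{pmatrix}
\alpha&-4i(1-s)k_1&4i(1+3s)k_2\\
0&ik_2&ik_1\\
\beta&i\vartheta_1k_1&i\vartheta_2k_2
\end{pmatrix}
\begin{pmatrix}m\\f_1\\f_2\end{pmatrix}=0,
\end{equation}
where
\begin{align}\nonumber
\alpha&=(1-s)\left[(1+7s)\sigma^2+(1+3s+4\eta)|k|^2\right],\\\nonumber
\beta&=\sigma^2+s(\vartheta_1k_1^2+\vartheta_2k_2^2).
\end{align}
The determinant of this matrix is
\begin{equation}\label{disp}
\alpha\left(\vartheta_1k_1^2-\vartheta_2k_2^2\right)
+4\beta\left[(1-s)k_1^2+(1+3s)k_2^2\right]
=\mathcal{A}(k)\sigma^2+\mathcal{B}(k).
\end{equation}
For the tangential vector $k=(0,1,0)$, its coefficients are
\begin{equation}\nonumber
\mathcal{A}=4(1+3s)-\vartheta_2(1-s)(1+7s),\qquad
\mathcal{B}=-\vartheta_2\Lambda,
\end{equation}
with
\begin{equation}\label{Lam}
\Lambda=(1+3s)(1-5s)+4\eta(1-s).
\end{equation}

\begin{lemma}\label{root}
For every $\delta>0$, there is $\epsilon>0$ with the following property.
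Suppose that at an interior point $x_0$ we have $\mu'\neq0$ and
\begin{equation}\label{hyp}
s\le1-\delta,\quad|\eta|\le\delta^{-1},\quad\Lambda\ge\delta,\quad
|\varrho|\mathfrak{g}\le4\pi,\quad|\varrho|\mu\le\epsilon .
\end{equation}
Then, for some real $k$, the determinant of the principal symbol at
$x_0$ has a simple root $\sigma$ with ${\rm Re}\,\sigma>0$, whose null
vector has $m\neq0$.
\end{lemma}
\begin{proof}
First let $\varrho\mu=\varrho\Pp=0$ in \eqref{par}. By \eqref{theta},
the tangential vector has $\mathcal{A}\ge1-6s+21s^2>0$ and
$\mathcal{B}<0$. These signs persist for small $k_1\neq0$. Then
$\sigma=\sqrt{-\mathcal{B}/\mathcal{A}}$ is a simple positive root of
\eqref{disp}. It is a simple root of the full determinant, because the
other factors are a constant, a power of $\sigma$, $k_1$,
$(\sigma^2+|k|^2)^{10}$ and the determinant of the $\Psi$ block. If
$m=0$, the first two rows of \eqref{mat} force $f_1=f_2=0$, and the
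whole vector vanishes. Hence the null vector has $m\neq0$.

For fixed $k$, these properties are open in the parameters \eqref{par}.
The admissible values of $(s,\eta,\vartheta_1,\vartheta_2)$ form a
compact set, and $0\le\Pp\le\mu$. A finite covering gives $\epsilon$.
\end{proof}

\subsection{Ill-Posedness of the Perturbation Equations}

It remains to show that the root found above describes a physical
perturbation which respects all the field equations, including the
constraints. We measure growth by $\delta\dot\mu$, the perturbation of
$\V^\alpha\nabla_\alpha\mu$. It is gauge invariant, since $\dot\mu$
vanishes on the background \cite{SW}.

We call a star \emph{linearly ill-posed at} $x_0$ if the following
holds. For every integer $p\ge0$ and every neighborhood $O$ of $x_0$,
there are smooth perturbations $\mathcal{X}_n=(h,\delta\mu,v,\Psi)$,
spatially supported in $O$, and times $t_n\to0^+$ such that
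\begin{enumerate}
\item[(a)] all derivatives of $\mathcal{X}_n$ up to order $p$ tend to
zero uniformly at $t=0$;
\item[(b)] all derivatives up to order $p$ of
$\delta\E_{\gamma\chi}[\mathcal{X}_n]$ and of the residual of
\eqref{Psi} tend to zero uniformly on $0\le t\le t_n$;
\item[(c)] $|\delta\dot\mu[\mathcal{X}_n](t_n,x_0)|\to\infty$.
\end{enumerate}
This is the failure of continuous dependence in the sense of Hadamard
and Lax \cite{Lax}. No estimate can bound the density perturbation by
the initial data and sources, however short the time interval and
however many derivatives are lost.

\begin{theorem}\label{local}
A decoupled star obeying {\bf (H)} is linearly ill-posed at every point
which satisfies the hypotheses of Lemma \ref{root}.
\end{theorem}
\begin{proof}
Choose spatial coordinates near $x_0$, and extend the vector $k$ of
Lemma \ref{root} as a constant covector. Put $\tau=\lambda t$ with
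$\lambda\to\infty$. We apply the reduced system to
$e^{i\lambda k\cdot x}\mathcal{Y}(\tau,x)$ and divide each equation by
$\lambda$ to the power of its order. The result is
\begin{equation}\nonumber
e^{i\lambda k\cdot x}\left(L_0+\lambda^{-1}L_1
+\lambda^{-2}L_2\right)\mathcal{Y},
\end{equation}
where $L_1,L_2$ are differential operators in $(\tau,x)$ with
coefficients depending on $x$ only, and $L_0=L_0(x,\partial_\tau)$ is
the principal symbol. The simple root, now referred to coordinate time,
extends to a smooth function $\sigma(x)$. After shrinking $O$, we have
${\rm Re}\,\sigma>0$ there and
\begin{equation}\nonumber
\det L_0(x,\zeta)=(\zeta-\sigma(x))\,E(x,\zeta),\qquad
E(x,\sigma(x))\neq0,
\end{equation}
with $E$ polynomial in $\zeta$. There is also a smooth null vector
$e(x)$ of $L_0(x,\sigma(x))$ whose $m$ component is one.

Let $\mathfrak{F}$ be the space of functions
$e^{\sigma(x)\tau}\pi(\tau,x)$, where $\pi$ is a polynomial in $\tau$
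with coefficients in $C_c^\infty(O)$. It is preserved by
$\partial_\tau$, $\partial_x$ and multiplication by smooth functions of
$x$. A scalar polynomial $E(x,\partial_\tau)$ with
$E(x,\sigma(x))\neq0$ is invertible on $\mathfrak{F}$, because it acts
on $\pi$ as a non-zero multiplier plus a locally nilpotent operator. The
operator $\partial_\tau-\sigma$ acts on $\pi$ as $\partial_\tau$ and is
onto. Hence $\det L_0$ is onto, and so is $L_0$, since
$L_0\,{\rm adj}\,L_0=\det L_0$.

Take $\mathcal{Y}_0=\varsigma(x)e^{\sigma\tau}e(x)$, with
$\varsigma\in C_c^\infty(O)$ and $\varsigma(x_0)=1$. We can then solve
\begin{equation}\nonumber
L_0\mathcal{Y}_j=-L_1\mathcal{Y}_{j-1}-L_2\mathcal{Y}_{j-2},\qquad
j\ge1,\quad\mathcal{Y}_{-1}=0,
\end{equation}
with components in $\mathfrak{F}$. This gives a formal solution
$e^{i\lambda k\cdot x}\sum_j\lambda^{-j}\mathcal{Y}_j$ of the reduced
system.

The corresponding $C_\chi$ is a formal series of the same type and
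satisfies \eqref{sub}. Its first non-zero coefficient would be
annihilated by $e^{-\psi}\partial_\tau^2+|k|^2$. This operator is
invertible on $\mathfrak{F}$, since ${\rm Re}\,\sigma>0$ implies that
$\sigma^2$ is not a negative real number or zero. Thus $C_\chi$ vanishes
to all orders, and \eqref{red} shows that the series formally solves all
ten equations $\delta\E_{\gamma\chi}=0$.

We truncate the series at $j=J$ and multiply it by $\lambda^{-p-1}$. Its
derivatives up to order $p$ are $O(\lambda^{-1})$ at $t=0$, which gives
(a). The derivatives in (b) are bounded by
\begin{equation}\label{res}
C_J\,\lambda^{-J}(1+\lambda t)^{d_J}e^{\sigma_*\lambda t},\qquad
\sigma_*=\sup_O{\rm Re}\,\sigma,
\end{equation}
for some constants $C_J,d_J$. Put $\sigma_0={\rm Re}\,\sigma(x_0)$ and
\begin{equation}\nonumber
t_\lambda=\frac{(p+1)\ln\lambda}{\sigma_0\lambda}.
\end{equation}
If $J>(p+1)\sigma_*/\sigma_0$, then \eqref{res} tends to zero uniformly
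on $[0,t_\lambda]$, which gives (b). Finally,
$\delta\dot\mu=e^{-\psi/2}\partial_t\delta\mu+v_1\mu'$. At
$(t_\lambda,x_0)$, the terms with $j\ge1$ are smaller than the leading
one by powers of $\lambda^{-1}$ times powers of $\ln\lambda$. Therefore
$|\delta\dot\mu|\ge c\lambda$ for some $c>0$. The real or the imaginary
part of the perturbation satisfies (a)-(c).
\end{proof}

The junction conditions force the hypotheses of this theorem to hold
near the surface. We say that the outer layer is \emph{polytropic} if
$\Pp\sim K\mu^\Gamma$ as $\mu\to0$, with $K>0$ and $\Gamma>1$, and this
relation may be differentiated twice.

\begin{theorem}\label{main}
Let $\varrho\neq0$.
\begin{enumerate}
\item[\rm(i)] Every decoupled star which obeys {\bf (H)}, has
$s_0<1/5$, and satisfies $|\varrho|\mathfrak{g}\le4\pi$ near its surface
is linearly ill-posed at points arbitrarily close to the surface.
\item[\rm(ii)] Every isotropic star with a polytropic outer layer has
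$\Gamma\le4/3$ and is linearly ill-posed. No bound on $|\varrho|$ is
required.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{junc}, $\ln\mu\to-\infty$ at the finite distance $\ell_H$.
The mean value theorem gives points $\ell_n\to\ell_H$ where
$\mu'/\mu\to-\infty$. Since $w\le2\mu$ and $a$ is bounded, $\eta\to0$
along these points. Also $\varrho\mu\to0$, $s\to s_0$ and
\begin{equation}\nonumber
\Lambda\to(1+3s_0)(1-5s_0)>0 .
\end{equation}
Hence \eqref{hyp} holds with a fixed $\delta$ for all large $n$, and
Theorem \ref{local} proves (i).

In case (ii), Theorem \ref{seed} gives $\Gamma\le4/3$, and we have
$s_0=0$. It suffices to show that $\mathfrak{g}\to0$ along $\ell_n$. A
non-negative function with a Lipschitz derivative satisfies
$\mu'^2\le C\mu$. Therefore
$\Pp''=s\mu''+(ds/d\mu)\mu'^2=O(\mu^{\Gamma-1})$, and \eqref{surf} gives
$\G_{11},\G_{22}\to0$. Dividing \eqref{tov} by $\mu'$, we get
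\begin{equation}\label{tov2}
(8\pi+\varrho\G_{00})(s+\eta)
+\varrho\left[\tfrac12(1-s)U-(1+s)\G_{11}\right]=0 .
\end{equation}
The curvature is bounded and $s,\eta\to0$, so $U\to0$. Equation
\eqref{UR} then gives $\G_{00}\to0$.
\end{proof}

\subsection{Physical Interpretation of the Results}

The star of Proposition \ref{exact} has $s_0=0$ and
$\mathfrak{g}<2/H^2$ near its surface. Theorem \ref{main} therefore
applies whenever $|\varrho|\le2\pi H^2$, which includes the values
$\varrho=-0.1$ and $H=5$ of \cite{SN}. This star has the metric of
Solution-I, solves the full field equations, satisfies the energy
conditions and \eqref{crit}, and is linearly ill-posed. The usual
criteria are thus not sufficient for stability in this theory.

The mechanism is as follows. By \eqref{p1}, a density wave produces a
metric perturbation proportional to $\varrho\,\delta\mu$, and hence a
curvature of order $\varrho k^2\delta\mu$. By \eqref{div}, this
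curvature acts on the background density gradient and exerts a force of
order $\varrho^2\mu'k^2\delta\mu$. For short waves, this force exceeds
the pressure gradient. It is even in $\varrho$, so the choice of a
negative coupling does not help, and it is absent on the homogeneous
backgrounds used in the Dolgov-Kawasaki test.

For $\eta=0$ and $\vartheta_1=\vartheta_2=1$, equation \eqref{disp}
becomes
\begin{equation}\label{simple}
\sigma^2=|k|^2\,\frac{(1+3s)(1-5s)k_2^2-(1-s)(1+7s)k_1^2}
{(3+6s+7s^2)k_2^2+(1-s)(5+7s)k_1^2}.
\end{equation}
At a surface with $s_0=0$, all directions more than $45^\circ$ from the
radial one are unstable. The growth rate approaches $|k|/\sqrt3$ for
tangential waves, independently of $\varrho$. Radial waves have
$\sigma^2<0$, so a spherically symmetric analysis does not see this
root. For $1/5\le s<1$, relation \eqref{simple} has no growing root in
any direction. The constant $1/5$ is therefore optimal for this
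mechanism.

The instability is not confined to the surface. If
$\Delta_{\gamma\chi}$ is conserved, equation \eqref{tov2} holds and
gives $\eta=-s+O(\varrho\mathfrak{g})$, so that
$\Lambda=1-6s-11s^2+O(\varrho\mathfrak{g})$. For sufficiently small
$|\varrho|\mathfrak{g}$ and $|\varrho|\mu$, Theorem \ref{local} then
applies at any interior point with $\mu'\neq0$ and
\begin{equation}\nonumber
s<\frac{2\sqrt5-3}{11}\approx0.134 .
\end{equation}
This statement is local and does not use the junction conditions.

\section{Conclusions}

We have studied decoupled stars in the model $\R+\varrho\Q$ by using the
full perturbation equations in place of criteria taken from GR. The
junction conditions require the coupled fluid and its gradient to vanish
at the surface. They rule out isotropic seeds whose outer layer has a
polytropic exponent above $4/3$. Exact anisotropic stars do exist, and
the extended Krori-Barua metric can be realized by one that meets all
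the standard criteria. However, every decoupled star with $s_0<1/5$ and
$|\varrho|\mathfrak{g}\le4\pi$ near the surface is linearly ill-posed,
provided the additional source obeys {\bf (H)}. This holds for all
seeds, constraints and values of $\xi$, and for both signs of $\varrho$.
For isotropic stars with a polytropic outer layer, the conclusion holds
for every non-zero coupling.

The results concern linear perturbations of the field equations
\eqref{fe} with $\mathcal{L}_m=-\mu$. Other variational treatments of
the fluid give different equations and are not covered. We have not
decided the case $s_0\ge1/5$, nor whether isotropic stars with
$\Gamma\le4/3$ exist. A rough comparison of the two forces in section
4.4 suggests that the regime \eqref{simple} sets in at
$|k|\sim64\pi/(\varrho^2|\mu'|)$. The model might therefore still be
used as an effective theory with a cutoff well below this scale, but the
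cutoff would then have to be part of its definition.

\section*{Appendix A}

The tensor \eqref{Dop} is characterized by
\begin{equation}\label{var}
\int\T^{\gamma\chi}\delta\R_{\gamma\chi}\sqrt{-g}\,d^4x
=\int\D_{\gamma\chi}\delta g^{\gamma\chi}\sqrt{-g}\,d^4x
\end{equation}
for compactly supported variations. Taking the variation to be a Lie
derivative, we obtain
\begin{equation}\nonumber
\nabla^\gamma\D_{\gamma\chi}=\tfrac12\T^{\alpha\beta}\nabla_\chi
\R_{\alpha\beta}-\nabla_\alpha(\T^{\alpha\beta}\R_{\beta\chi}).
\end{equation}
The divergence of the square bracket in \eqref{fe} is then
\begin{equation}\nonumber
\nabla^\gamma(\G_{\alpha\gamma}\T^\alpha_\chi)
-\tfrac12\R^{\alpha\beta}\nabla_\chi\T_{\alpha\beta},
\end{equation}
and the Bianchi identity gives \eqref{div}.

For the energy equation, we use
\begin{align}\nonumber
\V^\chi\nabla_\alpha\T_{\beta\chi}&=-\V_\beta\nabla_\alpha\mu
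-w\nabla_\alpha\V_\beta,\\\nonumber
\G^{\alpha\beta}\nabla_\alpha\V_\beta&=\G^{\alpha\beta}
\Theta_{\alpha\beta}-\R^{\alpha\beta}\V_\alpha\dot\V_\beta,\\\nonumber
\R^{\alpha\beta}\dot\T_{\alpha\beta}&=\R\dot\Pp+U\dot w
+2w\R^{\alpha\beta}\V_\alpha\dot\V_\beta .
\end{align}
In the contraction of \eqref{div} with $\V^\chi$, the terms containing
$\G_{\gamma\chi}\V^\chi\nabla^\gamma\mu$ cancel, and so do those
containing $\dot\V_\beta$. Since
$\R\dot\Pp+U\dot w=2\G_{00}\dot\Pp+U\dot y$, the result is \eqref{en}.

To obtain the static equations, we split
$\T_{\gamma\chi}=\Pp g_{\gamma\chi}+w\V_\gamma\V_\chi$. The first part
contributes
\begin{equation}\nonumber
2\Pp\G_{\gamma\chi}+g_{\gamma\chi}\Box\Pp-\nabla_\gamma\nabla_\chi\Pp
\end{equation}
to the square bracket in \eqref{fe}. For the second part, write the
metric as $-n^2dt^2+\gamma_{ij}dx^idx^j$ and let $\nabla^2$ be the
Laplacian of $\gamma_{ij}$. Then $\R_{tt}=n\nabla^2n$ and
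$U=\nabla^2n/n$. The left side of \eqref{var} is
$\int(w/n)\,\delta(n\nabla^2n)\sqrt\gamma\,d^4x$. Varying $n$ and
$\gamma_{ij}$, and putting $a_i=\partial_i\ln n$, we find the orthonormal
components
\begin{equation}\nonumber
\D_{00}=\tfrac12(wU+\nabla^2w),\qquad
\D_{ij}=\tfrac12\delta_{ij}(wU+a\cdot\nabla w)-a_{(i}\nabla_{j)}w .
\end{equation}
The remaining terms of the second part are
$-\frac12wUg_{\gamma\chi}-w(2U+\frac12\R)\V_\gamma\V_\chi$. Adding all
contributions, the components of the square bracket are
\begin{align}\nonumber
[\ \cdot\ ]_{00}&=(2\Pp-w)\G_{00}+\tfrac12\nabla^2y,\\\nonumber
[\ \cdot\ ]_{ij}&=2\Pp\G_{ij}+\delta_{ij}\left(\nabla^2\Pp
+a\cdot\nabla\Pp+\tfrac12a\cdot\nabla w\right)
-\nabla_i\nabla_j\Pp-a_{(i}\nabla_{j)}w .
\end{align}
For radial functions, $\nabla_1\nabla_1\Pp=\Pp''$ and
$\nabla_2\nabla_2\Pp=\nabla_3\nabla_3\Pp=b\Pp'$. This gives
\eqref{e0}-\eqref{e2}.

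\end{document}
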